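\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\Large Resource Oblivious Sorting with Constant False Sharing per Steal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic, resource oblivious fork-join sorting algorithm with $O(n\log n)$ work, $O(\log n\log\log n)$ span and optimal sequential cache complexity, in which steals are cheap. On private caches of size $M\ge B^{1+\eps}$ with blocks of size $B$, an execution with $S$ steals pays $O(S)$ misses for false sharing and $O(S\cdot M^\eps)$ extra cache misses. The corresponding bounds for the SPMS algorithm of Cole and Ramachandran are $O(S\cdot B)$ and $O(S\cdot M/B)$, for $M=\Omega(B^2)$. A stolen task moves its output to fresh memory, so the result is a balanced tree stored in $O(S+1)$ contiguous pieces; we prove that some such freedom is necessary. Under randomized work stealing, the number of processors that can be used efficiently grows from about $n/(MB)$ to $n/(B\log\log n)^{1+\eps}$.

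We also prove that the trade-off between steals and misses is tight, that $\eps$ cannot be replaced by $o(1)$, and that the span is optimal: every race-free, cache-optimal sorting algorithm for indivisible items, even a randomized one, has span $\Omega(\log n\log\log n)$.
\end{abstract}

\section{Introduction}

This paper describes \emph{Relocating Merge Sort (RMS)}, a sorting algorithm for multicores with private caches and a work-stealing scheduler. It has the same work, span and sequential cache complexity as the SPMS algorithm of Cole and Ramachandran~\cite{CR15}, and it too mentions no machine parameter. What changes is the price of a steal.

The main idea is that a stolen task should never write into memory that belongs to its victim. It asks for new space and reports the address at the join. This removes false sharing, but it lets the scheduler break every sequence into pieces, so that a random access takes logarithmic time. We therefore arrange the recursion so that a call on $\ell$ items needs only a constant number of scans and $O(\ell^{\eps})$ other operations.

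Throughout, $M$ and $B$ are the cache and block sizes, $p$ is the number of processors, and $S$ is the number of steals. A cache miss takes time $b$ and a steal takes time $s\ge b$. We write $Q=\frac nB\frac{\log n}{\log M}$ for the sequential sorting bound~\cite{AV88,FLPR99}.

\head{Previous Work.}
SPMS~\cite{CR15} has $O(n\log n)$ work and $O(\log n\log\log n)$ span, improving on the span in~\cite{BGS10}. For $M=\Omega(B^2)$ it incurs $O(Q+S\cdot M/B)$ cache misses, by the argument of~\cite{ABB02}, and a false sharing cost of $O(S\cdot B)$ misses, by the methods of~\cite{CR12a}. The best later bound that we know on its cache misses is
\begin{equation}\label{eq:old}
O\left(Q+\frac nB\cdot\frac{\log n}{\log[(n\log n)/S]}+S\cdot B\right),
\end{equation}
also due to Cole and Ramachandran~\cite{CR17} (see also~\cite{CR12b}). So all of these bounds charge at least $B$ misses to each steal. Under randomized work stealing (RWS)~\cite{BL99,CR13}, with $s=O(bM/B)$, SPMS is shown in~\cite{CR15} to have optimal speed-up for
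\[
p=O\left(\frac{n}{M\log M}\cdot\min\left\{\frac1{\log\log n},\ \frac sb\cdot\frac{\log B}{B}\right\}\right).
\]
For comparison, the resource aware algorithm of Arge et al.~\cite{AGNS08} requires $p\le n/B^2$.

It is asked in~\cite{CR15} whether $O(\log n)$ span is compatible with optimal cache complexity. Randomized algorithms with $O(\log n)$ span have since been found, using test-and-set~\cite{BFGS20} or racing writes~\cite{AC20}, but without cache bounds. Goodrich, Jacob and Sitchinava~\cite{GJS21} proved that a butterfly network needs span $\Omega(\log n\log\log n)$ when forks and joins are the only synchronization.

\head{Our Results.}
Fix any $0<\eps\le1$; hidden constants may depend on it.

\begin{theorem}\label{thm:main}
RMS is deterministic and race-free, performs $O(n\log n)$ operations, and has span $O(\log n\log\log n)$. In every work-stealing execution with $S$ steals, its false sharing cost is $O(S)$ misses, and it incurs
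\[
O\left(\frac nB\cdot\frac{\log n}{\log m}+\frac mB\cdot S\right)
\]
cache misses, for every $m\ge2$ with $B^{1+\eps}\le m\le\min\{M,n\}$.
\end{theorem}

Let $B^{1+\eps}\le M\le n$. Taking $m=\min\{M,BM^\eps\}$ bounds the total cost, false sharing included, by $O(Q+S\cdot M^\eps)$. Balancing the two terms gives~\eqref{eq:old} with $S\cdot B^\eps$ in place of $S\cdot B$.

Theorem~\ref{thm:main} departs from the setting of~\cite{CR15} in two respects. A task may test whether it was stolen, and uses the answer only to choose the address of its output. Also, the sorted items are returned in the leaves of a balanced tree, stored in $O(S+1)$ contiguous pieces, and not in an array. Without these two provisions we still obtain the new cache miss bound, with false sharing cost $O(S\cdot B)$ (Corollary~\ref{cor:array}). Theorem~\ref{thm:lower}(iv) shows that this cost is then unavoidable, up to a polylogarithmic factor.

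\begin{theorem}\label{thm:rws}
Let $M\ge \max\{2,B^{1+\eps}\}$ and $p\le n/(B\log\log n)^{1+\eps}$. Under RWS, w.h.p.\ in $n$, RMS runs in time
\begin{equation}\label{eq:time}
O\left(\frac1p\left[n\log n+b\cdot\frac nB\cdot\frac{\log n}{\log\min\{M,n/p\}}\right]+s\log n\log\log n\right),
\end{equation}
including all cache miss and false sharing costs. The output can be placed in an array within the same time
\begin{enumerate}
\item[(a)] by a copy of span $O(\log n)$, if also $p\le n/(B^2\log 2B)$; or
\item[(b)] by a copy whose granularity, and hence span, is set from the number of steals that have occurred, if also $p\le n/(B\log n)^{1+\eps}$.
\end{enumerate}
\end{theorem}

If $s=O(b)$ and $n/p\ge M^\eps$, then~\eqref{eq:time} is the optimal sequential time divided by $p$. For example, when $M=B^2$ and $s=O(b)$, the range in~\cite{CR15} is at most $p=O(n/B^3)$, and ours is $p\le n/(B\log\log n)^{1+\eps}$.

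\begin{theorem}\label{thm:lower}
Consider race-free fork-join algorithms that sort indivisible items, as defined in Section~\ref{sec:lbmodel}, and let $n$ be large.
\begin{enumerate}
\item[(i)] An algorithm with $O(Q)$ sequential cache misses whenever $M=B^2$ has span $\Omega(\log n\log\log n)$, whatever its work, and even if it is randomized.
\end{enumerate}
Now suppose that the span is $T=\log^{O(1)}n$ and the work is $n\log^{O(1)}n$.
\begin{enumerate}
\item[(ii)] If $\log n\le B\le n^{1/4}$ and $1\le S\le n/B$, some execution with at most $S$ steals incurs $\Omega\bigl(\frac nB\cdot\frac{\log n}{\log\min\{M,n/S\}}\bigr)$ cache misses.
\item[(iii)] If the algorithm has $O(Q)$ sequential cache misses for $B=1$, then there is an $\eta>0$ such that, for $B=\floor{n^{1/4}}$ and every $M$, some execution with at most $n/B^{1+\eta}$ steals incurs at least $n/B^{1-\eta}$ cache misses.
\item[(iv)] If the output is an array and $4T\le B\le n/2$, some execution with $S=O(nT^2/B)$ steals has false sharing cost at least $n/4=\Omega(S\cdot B/T^2)$.
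\end{enumerate}
\end{theorem}

Part (i) answers the question in~\cite{CR15} negatively for race-free algorithms, the class to which SPMS belongs; it says nothing about algorithms with races or atomic instructions. Part (ii) matches Theorem~\ref{thm:main}, with $m=\min\{M,n/S\}$, for all $S\le n/B^{1+\eps}$. By part (iii), no single algorithm satisfies Theorem~\ref{thm:main} for every $\eps$.

\head{Roadmap.}
Section~\ref{sec:alg} gives the recursion and Section~\ref{sec:model} the machine model. Section~\ref{sec:impl} implements the recursion, and Section~\ref{sec:cache} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:perf} and~\ref{sec:lower} prove Theorems~\ref{thm:rws} and~\ref{thm:lower}.

\section{RMS, a Merge Sort with Small Fan-out}\label{sec:alg}

Like SPMS and Sharesort~\cite{CP93}, RMS alternates between merging groups of sorted lists and partitioning the lists about a sample. Its fan-out, however, is always a very small power of the problem size.

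Logarithms are to base 2. Put $\delta=\eps/(1+\eps)$ and $\gamma=\delta/7$, so that $x\ge B^{1+\eps}$ is equivalent to $x^\delta\le x/B$. We break ties by input position. A \emph{slice} of a sequence is a possibly empty interval of it, and a \emph{run} is a maximal increasing slice.

\head{RMS$(X)$}

\noindent{\bf Input.} A sequence $X$ of \emph{length} $\ell\ge1$ with $r$ runs. Its \emph{height} is $h=\ceil{\log\ell}$. Let $\kappa=\floor{\gamma h}$ and $k=2^\kappa$.

\noindent{\bf Output.} The items of $X$ in increasing order.

\smallskip\noindent{\bf Step 0.} If $h<1/\gamma$, sort $X$ directly and return.

\smallskip\noindent{\bf Step 1.} Cut $X$ into slices and arrange them in a matrix, in one of two ways.
\begin{itemize}
\item[\bf 1a.] \emph{Group}, if $r>k^2$. There are $k$ rows of one slice each, and each slice consists of at most $\ceil{r/k}$ consecutive runs.
\item[\bf 1b.] \emph{Partition}, if $r\le k^2$. Let $d=2^h/k^3$ and sample every $d$-th item of $X$. Let $e_1<\dots<e_q$ be the samples, so $q\le k^3$, and put $e_0=-\infty$, $e_{q+1}=\infty$. There are $2k^3$ rows and $k^2$ columns. For $0\le t\le q$ and $1\le j\le r$, entry $(t,j)$ is the part of the $j$-th run that lies in $(e_t,e_{t+1}]$. The other entries are empty.
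\end{itemize}

\noindent{\bf Step 2.} For each nonempty row $t$ in parallel, concatenate its slices to form $X_t$ and compute $Y_t={\rm RMS}(X_t)$. Then concatenate the $Y_t$ in order to form $Z$.

\smallskip\noindent{\bf Step 3.} After Step 1a, return ${\rm RMS}(Z)$. After Step 1b, return $Z$.

\medskip
Correctness is immediate, given termination. Note that $\kappa\ge\max\{1,\gamma h/2\}$ after Step 0.

\begin{lemma}\label{lem:size}
After Step 1b, each $X_t$ has at most $r$ runs and at most $2^{h-\kappa}$ items.
\end{lemma}
\begin{proof}
$X_t$ consists of at most $r$ increasing slices. Only the last item of such a slice can be a sample, so the slice has at most $d$ items. Finally, $rd\le2^h/k$.
\end{proof}

A \emph{chain} is a set of nested calls. A \emph{branch} is a set of calls obtained by starting with the top call and including, with each included call, one of its Step 2 calls and its Step 3 call, when these exist. The calls that handle a given item form a branch. So do the calls met by a maximal path in the computation dag.

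\begin{lemma}\label{lem:branch}
Let $H\ge1/\gamma$. The number of calls with height in $[H,2H)$ is $O(1)$ in any chain, and $O(\log n/H)$ in any branch.
\end{lemma}
\begin{proof}
Let $a=\ceil{\log r}\le h$. After Step 1a we have $a>2\kappa$; the Step 2 calls have at most $2^{a-\kappa}$ runs, and the Step 3 call has at most $2^\kappa$. Together with Lemma~\ref{lem:size}, this shows that neither $a$ nor $h$ increases from a call to its callee, and that $a+h$ drops by at least $\kappa$. For the calls in question, $a+h<4H$ and $\kappa\ge\gamma H/2$. This proves the claim for chains.

Give each call the budget $\max\{a,\kappa\}$. After Step 1a the budget is $a$, and the two callees in the branch have budgets at most $a-\kappa$ and $\kappa$. After Step 1b the single callee has a budget no larger than its caller's. Hence the budgets of pairwise non-nested calls in a branch sum to at most $\ceil{\log n}$. The calls in question have budgets at least $\gamma H/2$, and by the claim for chains they split into $O(1)$ sets of pairwise non-nested calls.
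\end{proof}

Consequently, if a chain begins with a call of length $\ell$ and height $h$, then the lengths $\ell_i$ and heights $h_i$ along it satisfy
\begin{equation}\label{eq:chain}
\sum\ell_i=O(\ell),\qquad \sum\ell_i^\delta=O(\ell^\delta),\qquad \sum(h_i+1)=O(h+1).
\end{equation}

\section{The Multicore Model}\label{sec:model}

\subsection{Dags, Steals and Threads}

As in~\cite{CR15}, a computation is a dag of constant-time instructions with nested binary forks and joins. Its span is the largest number of instructions on a path. In the \emph{sequential order}, the left task of each fork precedes the right task. A processor that executes a fork continues with the left task and appends the right task to its queue. It removes tasks from the tail of its own queue, and an idle processor may \emph{steal} from the head. After a steal, whichever processor is second to reach the join continues beyond it. A steal is \emph{inside} a subcomputation if its fork belongs to that subcomputation. Until Section~\ref{sec:perf} we assume nothing about timing or the choice of victims.

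A \emph{thread} is the original task or a stolen task, less the tasks stolen from it. The instructions of a thread are executed one at a time in sequential order, although the thread may change processors at a join.

\subsection{Memory}

Each thread has its own execution stack. As in~\cite[Property F1]{CR15}, requests for space are served in whole blocks. We call the space obtained a \emph{buffer}; it is not initialized. A thread keeps its temporary buffers on a second stack of its own, so that released space is reused. A stolen task can tell that it was stolen, for it starts on an empty execution stack. It may then request buffers that outlive it. If these are later returned to the system and handed out again, they count as new blocks, as in~\cite{CR15}.

Our tasks receive $O(1)$ words of arguments, return $O(1)$ words, and make no other use of their ancestors' stack frames. The arguments travel with the queue entry. The result of a stolen task is left in a record that has a block to itself and is accessed $O(1)$ times. This \emph{hand-over} costs $O(1)$ misses per steal, and we do not mention it again. The scheduler's accesses to the queues are part of the steal time $s$.

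\subsection{Cache Misses and False Sharing}

Each processor has a private cache of $M$ words, initially empty, with LRU or optimal replacement. A write invalidates all other copies of its block. Two accesses are \emph{concurrent} if they are not ordered by the dag edges together with the order within each thread. We charge a thread one miss for every write to a block that is concurrent with some access of its own to that block. The total charge is the \emph{false sharing cost}. Like the block delay of~\cite{CR12a,CR15}, it is a pessimistic measure that covers both reloading the block and waiting for it. Every other load of a block, including the reload of data that was updated before a synchronization, is counted as a \emph{cache miss}.

\section{Implementing RMS}\label{sec:impl}

All data is kept in \emph{tables}. A table is a perfect binary tree with an entry of $O(1)$ words at each leaf. Each node has a record of $O(1)$ words, holding pointers to its children and a \emph{summary} that is computable from their summaries. There are three kinds.
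\begin{itemize}
\item In a table of numbers, the summary is the sum.
\item In a table of slices, an entry gives the root of a sequence, a starting position and a length. The summary is the total length.
\item A sequence of height $h$ is a table with $2^h$ leaves, padded at the end with blanks. The summary gives the number of items, the first and last item, and the number of runs.
\end{itemize}
A matrix is stored in row-major order. Its dimensions are powers of two, so each row is a subtree.

\subsection{Three Procedures}

\noindent 1. {\bf Build.} A table is created by a fork-join computation of the same shape. The task for a node is given an \emph{area}, a contiguous piece of a buffer with room for its subtree in postorder. It passes the appropriate parts to its two children. After the join it writes its record, using the addresses and summaries they return, and returns its own address and summary. The following rule applies.

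\begin{quote}
{\bf Relocation Rule.} A stolen task abandons each area it was given, and uses in its place a new buffer of the same size.
\end{quote}

Giving a stolen task a private version of its output is the idea behind Cilk's reducers~\cite{FHLL09}, and trees laid out in allocation order are used for sequential cache efficiency by Blelloch and Harper~\cite{BH13}. We call a node \emph{intact} if there was no steal inside the task that built it. The subtree of an intact node is contiguous in memory.

\medskip\noindent 2. {\bf Queries.} In a table of height $O(h)$, a constant number of walks down from the root, taking $O(h)$ steps, yield any of the following: the $i$-th entry; the sum of a range of numbers; the starting position of the $j$-th run; the number of items of a given run that are at most a given item $e$. For the last query, the walk goes right when the first position of the right child precedes the run, or lies in the run and holds an item at most $e$.

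\medskip\noindent 3. {\bf Gather.}
\begin{description}
\item[\normalfont\it Input.] A table $D$ of $q=2^{O(h)}$ slices, of total length $1\le\ell\le2^h$, from sequences of height at most $h$.
\item[\normalfont\it Output.] Their concatenation, as a new sequence.
\item[\normalfont\it Bound.] $O(\ell+qh^2)$ operations and span $O(h)$.
\item[\normalfont\it Method.] We use Build. Each node of $D$ corresponds to a range of output positions, which is found from the summaries on the way down. The task for an output interval $I$ inherits from its parent a pointer to a node of $D$, initially the root. If $I$ lies wholly in the padding, the task is \emph{blank} and reads nothing. Otherwise it moves the pointer down for as long as the range of a child contains $I$. The task is \emph{simple} if $I$ lies within one slice, and \emph{mixed} if not. A task with $|I|=1$ is never mixed.

A simple task with $|I|=2^j$ has to copy $2^j$ consecutive items of one sequence. These lie below at most two nodes of height $j$, its \emph{source nodes}. The first simple task on a path finds its source nodes by walking down from the root of that sequence. Each later task finds its own among the children of its parent's source nodes, in $O(1)$ steps. A leaf task copies one item.
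\item[\normalfont\it Analysis.] The interval of a mixed task has the end of a slice in its interior, so there are at most $q$ mixed tasks of each height. The root, the mixed tasks and their children spend $O(qh^2)$ steps in all, and every other task spends $O(1)$. Along any path the pointer into $D$ only descends, and there is just one search for source nodes. So the span is $O(h)$.
\end{description}

\subsection{Details of Steps 1--3}

The input array is first turned into a sequence by Build. A call of RMS receives the root of $X$ and an area for its output. It reads $\ell$ and $r$ from the root. Each auxiliary table is built in a temporary buffer of its own.

In Step 1a, each entry of the matrix takes $O(1)$ queries. In Step 1b we first build a $k^3\times k^3$ table whose entry $(i,i')$ is 1 if samples $i$ and $i'$ exist and the latter is at most the former, and 0 otherwise. Its row sums are the ranks of the samples. We then build a $k^3\times k^3$ table whose entry $(t,i)$ is $i$ if sample $i$ has rank $t$, and 0 otherwise. Its row sums locate $e_1,\dots,e_q$. Now each entry of the matrix of slices takes $O(1)$ queries.

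In Step 2 we request a \emph{result buffer} of $c\ell$ words, where $c$ is a constant such that a sequence of length $x$ fits in $cx$ words. The parallel loop is a Build of the table whose $t$-th entry is the slice consisting of all of $Y_t$. It descends the matrix in step with its forks, so each of its tasks knows the total length of its rows. The task is given the corresponding part of the result buffer as a second area, and the Relocation Rule applies to both areas. The task for row $t$ gathers $X_t$ into a temporary buffer, sorts it into its part of the result buffer, and releases $X_t$. After the loop, one more Gather forms $Z$: in a temporary buffer after Step 1a, and directly in the output area after Step 1b. In the first case the output area is passed on to the Step 3 call.

Thus a call of length $\ell$ holds $O(1)$ temporary buffers at a time, of $O(\ell)$ words each, along any chain of nested tasks. Its Gathers have total length $2\ell$ and involve $O(k^5)$ slices. Apart from its recursive calls and the $O(1)$ steps of each simple or blank task, it performs
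\begin{equation}\label{eq:overhead}
O(k^6h^2)=O(\ell^{7\gamma})=O(\ell^\delta)
\end{equation}
operations.

\begin{lemma}\label{lem:work}
RMS performs $O(n\log n)$ operations and has span $O(\log n\log\log n)$.
\end{lemma}
\begin{proof}
Excluding its callees, a call has $O(\ell)$ work and $O(h+1)$ span. Sum Lemma~\ref{lem:branch} over $H=2^i/\gamma$. Each item is handled by $O(\log n)$ calls that pass Step 0, and hence by $O(\log n)$ calls in all. This bounds the work. On any path, each of the $O(\log\log n)$ values of $H$ accounts for $O(\log n/H)\cdot O(H)$ instructions.
\end{proof}

\section{Bounding False Sharing and Cache Misses in RMS}\label{sec:cache}

\subsection{False Sharing}

\begin{lemma}\label{lem:fs}
In RMS, no write to a block is concurrent with another access to that block.
\end{lemma}
\begin{proof}
The input array is only read, and an execution stack is accessed only by its own thread. Every other block belongs to one buffer at a time. By induction down the forks, the Relocation Rule ensures that every area used by a task lies in a buffer requested by that task's thread. So only this thread writes to the buffer.

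No table is read until the Build that creates it has ended. A result buffer, and any buffer that replaces part of it, is not read until the Step 2 loop has ended. So all writes to a buffer precede all reads of it in the dag. These reads precede its release, and the space is reused only later in the same thread.
\end{proof}

Hence the false sharing cost is just the $O(S)$ for the hand-overs.

\subsection{Cache Misses}

The memory layout depends on the steals, so we cannot compare with the sequential execution as in~\cite{ABB02}. We count directly and, as in~\cite{CR17}, charge small calls to the steals inside them.

Fix $m$ as in Theorem~\ref{thm:main}. If $m$ is bounded by a constant then so is $B$, and Lemma~\ref{lem:work} gives the claimed bound. So let $m$ be large; the cache holds at least $\floor{m/B}\ge\floor{m^\delta}$ blocks. Suppose that a subcomputation has no steal inside it, and that the blocks it touches fit in the cache. Then it misses at most once on each of them: it runs without interruption on one processor, and by Lemma~\ref{lem:fs} no other processor writes to these blocks meanwhile.

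Call a simple or blank task with at most $B$ leaves \emph{plain} if there is no steal inside it and its source nodes are intact, and \emph{disturbed} otherwise.

\begin{lemma}\label{lem:gather}
A Gather with $z$ disturbed tasks incurs $O(\ell/B+qh^2+z)$ cache misses. The whole execution has $O(S\log2B)$ disturbed tasks.
\end{lemma}
\begin{proof}
Once its source nodes are known, a plain task touches only its area, at most two contiguous source subtrees, and $O(\log 2B)$ words of stack. So it incurs $O(1)$ misses. Every maximal plain task is the root or the child of a task that is not plain. The tasks that are not plain are the mixed tasks, the $O(\ell/B)$ tasks with more than $B$ leaves, and the disturbed tasks. Charging $O(1)$ misses to each of their own steps, and to each step of the searches, gives the first claim.

A steal is inside at most $\log2B$ Gather tasks with at most $B$ leaves. Likewise, it makes at most $\log2B$ nodes with at most $B$ leaves fail to be intact. Each position of each sequence is gathered at most once. So the simple tasks of height $j$ that read a given sequence copy disjoint intervals of length $2^j$, and a node is a source node of at most two tasks. The second claim follows.
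\end{proof}

Let $\theta=m/c_1$ for a sufficiently large constant $c_1$. A call is \emph{clean} if its length is at most $\theta$, the root of its input is intact, and there is no steal inside it. All callees of a clean call are clean.

\begin{lemma}\label{lem:clean}
A clean call of length $\ell$ and height $h$ incurs $O(\ell/B+h+1)$ cache misses, including those of its callees.
\end{lemma}
\begin{proof}
Its input and its output area are contiguous and have $O(\ell)$ words. By~\eqref{eq:chain}, the execution stack grows by $O(h+1)$ words and the buffer stack by $O(\ell/B+h+1)$ blocks. So the call touches $O(\ell/B+h+1)=O(\theta/B+\log m)$ blocks. These fit in the cache when $c_1$, and then $m$, are large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the cache miss bound remains. The argument of Lemma~\ref{lem:gather} bounds the cost of converting the input array by $O(n/B+S\log2B)$. The disturbed tasks cost $O(S\log2B)$, and $\log2B=O(B^\eps)=O(m/B)$.

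The top call is not clean. Charge to each call that is not clean its own remaining misses and those of its clean callees, of which there are $O(k^3)$, with total length at most $2\ell$. By~\eqref{eq:overhead} and Lemmas~\ref{lem:gather} and~\ref{lem:clean}, the charge is $O(\ell/B+\ell^\delta)$. There are three kinds of such calls.
\begin{enumerate}
\item \emph{Calls with $\ell>\theta$.} Here $\ell=\Omega(B^{1+\eps})$, so the charge is $O(\ell/B)$. By Lemma~\ref{lem:branch}, each item is handled by $O(\log n/\log m)$ of these calls. Their total charge is $O(\frac nB\frac{\log n}{\log m})$.
\item \emph{Calls with $\ell\le\theta$ and a steal inside.} Those containing a given steal form a chain. By~\eqref{eq:chain}, their total charge is $O(m/B+m^\delta)=O(m/B)$.
\item \emph{Calls with $\ell\le\theta$ whose input is not intact.} Each steal accounts for at most one of these, with charge $O(m/B)$.
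\end{enumerate}
Adding these up proves the theorem.
\end{proof}

\subsection{Array Output}

The \emph{direct copy} follows the output tree with a fork at each node, and each leaf task writes its item into a given array.

\begin{corollary}\label{cor:array}
With the direct copy appended, the bounds of Theorem~\ref{thm:main} still hold, except that each steal inside the copy adds $O(B)$ to the false sharing cost. If the Relocation Rule is dropped as well, they hold with false sharing cost $O(S\cdot B)$.
\end{corollary}
\begin{proof}
The copy has $O(n)$ work and $O(\log n)$ span, and by the argument of Lemma~\ref{lem:gather} it incurs $O(n/B+S\log2B)$ cache misses. Now consider an array or buffer that is filled without relocation. Each word is written at most once, and the areas of the tasks are nested or disjoint intervals. A block containing $e$ endpoints of areas of stolen tasks is therefore written by at most $e+1$ threads. Each of them is charged at most $B$, and nothing if $e=0$. A steal supplies at most four endpoints. The count of all other misses is unchanged.
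\end{proof}

\section{Overall Performance Under RWS}\label{sec:perf}

Under RWS an idle processor repeatedly tries to steal from a uniformly random victim. An attempt fails only if the queue is empty or another processor takes the task at its head. An instruction takes time $\Theta(1)$, plus $\Theta(b)$ for each miss. An attempt takes time $O(s)$, and $\Theta(s)$ if it succeeds, where $s\ge b\ge1$.

Suppose that an attempt and an instruction together always take time at most $\sigma$. Divide the execution into \emph{rounds}, each ending at time $\sigma$ after the start of the $p$-th attempt begun in it. The next lemma is the potential argument of Arora, Blumofe and Plaxton~\cite{ABP01}, which we recall because we need two variants of it.

\begin{lemma}\label{lem:rounds}
A computation of span $T$ ends within $O(T+\log n)$ rounds, w.h.p.\ in $n$.
\end{lemma}
\begin{proof}
Let $d(v)<T$ be the number of edges on a longest path to instruction $v$. A ready instruction has potential $9^{T-d(v)}$ while it is in a queue, and a third of that once a processor holds it. Leaving a queue loses $2/3$ of its potential. Executing it enables at most one held and one queued successor, and so loses at least $5/9$. Depths in a queue increase strictly from the head, so the head carries at least $8/9$ of the queue's potential.

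Every instruction held at the start of a round is executed in that round. A given queue loses its initial head during the round with probability at least $1-1/e$, since it suffices for one of the first $p$ attempts to choose it. So each round multiplies the expected potential by at most $2/3$. The potential starts below $9^T$ and is at least 1 until the end. Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
For every $m$ as in Theorem~\ref{thm:main}, w.h.p.\ RMS incurs $O(p\log n\log\log n)$ steals and runs in time
\[
O\left(\frac1p\left[n\log n+b\cdot\frac nB\cdot\frac{\log n}{\log m}\right]+\left[s+b\cdot\frac mB\right]\log n\log\log n\right).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fs} an instruction takes time $O(b)$, so we can take $\sigma=O(s)$. At most $2p$ attempts overlap the part of a round before its last $\sigma$ time units. Hence a round has $O(p)$ successful steals, and $O(ps)$ processor time in it is spent on attempts. All other processor time is spent on instructions and misses. Apply Lemma~\ref{lem:rounds} and Theorem~\ref{thm:main}, and divide by $p$.
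\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rws}]
Let $\nu=n/p$ and $\mu=\min\{M,\nu\}$. The hypothesis says that $B\log\log n\le\nu^{1-\delta}$, where $\delta=\eps/(1+\eps)$. Run RMS with parameter $\eps/2$, and take $m=\min\{M,B\nu^{\delta/2}\}$. Then $m\ge B^{1+\eps/2}$, $\log m=\Omega(\log\mu)$, and
\[
m\log\log n\le\nu^{1-\delta/2}=O(\nu/\log\mu).
\]
So Theorem~\ref{thm:general} gives~\eqref{eq:time}. Below, $S$ is the number of steals in the sort itself. Note that $bS\log(2B)/p$ is within~\eqref{eq:time}.

\smallskip\noindent\emph{(a)} Use the direct copy. Call the activity of a processor between two of its steal attempts a \emph{stint}. In a stint the processor writes one interval of the array and then executes only joins. It shares only the two end blocks of that interval, so false sharing delays it by $O(bB)$.

Call a task a \emph{unit} if it is maximal among the tasks that copy an intact subtree with at most $B$ leaves. There are $O(n/B+S\log2B)$ units and instructions outside units. A unit with no steal inside incurs $O(1)$ cache misses. A stint meets at most two of the other units, and spends time $O(bB)$ in them. So the time spent in stints is
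\[
O(n+bn/B+bS\log2B)
\]
plus an excess of $O(bB)$ per stint. Take $\sigma=\Theta(s+bB)$. Only $O(p)$ stints and attempts overlap the part of a round before its last $\sigma$ time units. So attempts and excess together use $O(p\sigma)$ processor time per round. By Lemma~\ref{lem:rounds} they add $O((s+bB)\log n)$ to the running time. This is within~\eqref{eq:time} when $\nu\ge B^2\log2B$, for then $\nu/\log\nu=\Omega(B^2)$.

\smallskip\noindent\emph{(b)} Let each task also return the number of steals inside it, so that $S$ is known after the sort. Let $c=\ceil{1/\delta}$, let $u$ be the largest power of two with $u^c\le\max\{1,n/(S+1)\}$, and put $g=u^c$. W.h.p.\ $g=\Omega(\nu/(\log n\log\log n))$, and so $g\ge B^{1+\eps}$ for large $n$. Hence $u\le g^\delta\le g/B$.

For $i=1,\dots,c$, copy the current table to a new one by Build, treating each subtree with $u^i$ leaves as a sequential \emph{job}. These subtrees are intact afterwards. Then write the subtrees with $g$ leaves into the array as sequential jobs, the even-numbered ones in one pass and the odd-numbered ones in another. Since $g\ge B$, these two passes have no false sharing either.

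By the argument of Lemma~\ref{lem:gather}, a pass incurs $O(n/B)$ misses, plus $O(\log2B)$ for each steal in it or in the construction of its source. A job reads fewer than $u$ nodes that are not intact, so it incurs $O(g/B+u)$ misses and takes time $O(g+bg/B)$. This is at most a constant times the duration of the sort, in which at most $S+1$ processors performed at least $n$ operations and incurred at least $n/B$ misses.

Finally, apply the proof of Lemma~\ref{lem:rounds} to a pass, with $\sigma=O(s)$, giving potential 0 to joins and to jobs that have started. All jobs start within $O(\log n)$ rounds and $O(p\log n)$ steals. As in Theorem~\ref{thm:general}, the time until then is within~\eqref{eq:time}. The pass ends after the time for one job and $O(\log n)$ joins.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Preliminaries}\label{sec:lbmodel}

Theorem~\ref{thm:lower} concerns algorithms with the following properties.
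\begin{itemize}
\item[(L1)] \emph{Items are indivisible.} The input is an array. A word holds at most one item. An instruction accesses $O(1)$ words and copies at most one item. Local variables and arguments count as memory.
\item[(L2)] \emph{The algorithm is race-free and oblivious.} The dag and the flow of data are determined by the input and by any random choices, and every read is preceded in the dag by the write whose value it obtains. Addresses may depend on the schedule and on $B$.
\item[(L3)] \emph{The items are put in order.} If $B\ge\log n$ and $S\le n/\log n$, then at most $n/4$ pairs of output items with consecutive ranks lie in different blocks.
\end{itemize}
Array output satisfies (L3). So does the output of RMS, which has $O(n/B+S)$ such pairs. Comparisons and other computation are not restricted.

Trace each output item back to the input through the instructions that copied it, and call these its \emph{moves}. By (L2), the moves of an item lie on one path of the dag. At any time, the \emph{location} of an item is the word written by its latest move, or its input word if it has not yet moved. Distinct items have distinct locations.

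Cut an execution into consecutive \emph{phases}. Let $x_i$ be the number of items that move in phase $i$, and $k_i$ the number of blocks in which these items are located at its start or at its end. All these blocks are accessed in the phase, and $k_i\le2x_i$ and $x_i\le k_iB$. The next lemma is a version of the counting argument of Aggarwal and Vitter~\cite{AV88}. Terms with $x_i=0$ are taken to be 0.

\begin{lemma}\label{lem:count}
Let $\log n\le B\le n^{1/4}$. All but an exponentially small fraction of the input orders are \emph{hard} in the following sense. For every algorithm, every execution with $S\le n/\log n$, and every division into phases,
\[
\sum_ik_i>\frac n{20}\qquad\text{or}\qquad\sum_ix_i\log\frac{ek_i^2B}{x_i}\ge\frac n4\log n.
\]
\end{lemma}
\begin{proof}
Name the items by their input positions, and follow their partition into classes according to the block of their location. The initial partition takes $O(\log n)$ bits to describe. For a phase with $x_i>0$, give $k_i$ and $x_i$. Identify each of the $k_i$ blocks by an item located there at the start, or by a symbol for ``none''. Then say which $x_i$ of the at most $k_iB$ items in these blocks move, and in which of the $k_i$ blocks each one ends. This determines the next partition. Allowing for rounding and a continuation bit, it takes at most
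\[
4k_i\log n+x_i\log\frac{ek_iB}{x_i}+x_i\log k_i
\]
bits. Given the final partition, list the items in sorted order as follows. Use $n$ bits to mark where the class changes, name the first item and the item after each change, and specify every other item within its class. By (L3) and $B\le n^{1/4}$, this takes $\frac n2\log n+O(n)$ bits.

The code does not depend on the algorithm. Call an order hard if it has no description shorter than $\log n!-n=n\log n-O(n)$ bits; all but an $O(2^{-n})$ fraction are hard. If both inequalities failed, the description would have at most $(\frac15+\frac14+\frac12)n\log n+O(n)$ bits, which is too few.
\end{proof}

In the proofs of (i)--(iii), the input is a hard order.

\subsection{The Span}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Take $B=\ceil{\log n}$ and $M=B^2$. Then $Q=O(n/\log\log n)$, so the sequential execution incurs at most $n/40$ misses. If the algorithm is randomized, with $O(Q)$ expected misses, this holds with probability $1-o(1)$; fix any such outcome. Let $T$ be the span. We may assume that $T\le\log^2n$.

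Parse the dag as a binary tree whose leaves are the instructions, including forks and joins, and whose internal nodes are series or parallel compositions. Each node is an interval of the sequential order. A maximal path of the dag meets both children of every series node that it meets, and one child of every parallel node that it meets. So it meets at most $T$ leaves and fewer than $T$ series nodes. It also meets at most $T$ parallel nodes, since it contains the fork of each. In particular, the tree has at most $3T$ levels.

Let $w(v)$ be the number of moves below node $v$, and $x(v)\le w(v)$ the number of items that have a move below $v$. The moves of an item lie on one path, so there are at most $nT$ moves, and
\begin{equation}\label{eq:visits}
\sum_vx(v)\le3nT.
\end{equation}

Put $W_0=(160MT^2)^4$ and let $W_0\le W\le n^{1/16}$. We claim that
\begin{equation}\label{eq:scale}
\sum_{v:\ \sqrt W<w(v)\le W}x(v)\ \ge\ \frac{n\log n}{64}.
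\end{equation}
Let $F_0$ be the set of maximal nodes with $w(v)\le W$. Each level has at most $nT/W$ nodes with $w(v)>W$, so $|F_0|\le1+3nT^2/W\le4nT^2/W$. Obtain $F_{d+1}$ from $F_d$ by replacing each internal node with its children. For $0\le d\le\frac14\log W$,
\[
|F_d|\le\frac{4nT^2}{W^{3/4}}\le\frac n{40M\sqrt W}.
\]
Use the nodes of $F_d$ as phases of the sequential execution. A block accessed in a phase is either in the cache at its start or is missed during it. Hence $\sum k_i\le n/40+M|F_d|\le n/20$. Also $ek_i^2B/x_i\le4ex_iB\le W^2$. Lemma~\ref{lem:count} now gives
\[
\sum_{v\in F_d}x(v)\ge\frac{n\log n}{8\log W}\ge2n.
\]
The nodes of $F_d$ with $w(v)\le\sqrt W$ contribute at most $|F_d|\sqrt W\le n$, so the others contribute at least $n\log n/(16\log W)$. These other nodes are not leaves, so none of them belongs to two of the sets $F_d$. Summing over $d$ proves~\eqref{eq:scale}.

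Apply~\eqref{eq:scale} with $W=W_0,W_0^2,W_0^4,\dots$. The ranges of $w(v)$ are disjoint, and there are $\Omega(\log\log n)$ of them because $W_0=\log^{O(1)}n$. By~\eqref{eq:visits}, $T=\Omega(\log n\log\log n)$.
\end{proof}

\subsection{The Cost of Steals}

The remaining proofs use one family of schedules. Choose $z$ \emph{cuts} between consecutive instructions of the sequential order. A fork is \emph{split} if a cut lies between it and its join. The forks split by one cut are nested, so at most $zT$ forks are split. Let a previously unused processor steal the right task of each split fork as soon as it is queued, and allow no other steals. This is a legal work-stealing schedule: every fork enclosing a split fork is split, so the stolen task is alone in its queue.

Contract each maximal fork-join subcomputation whose fork is not split to a single node, and call the nodes of the resulting dag \emph{pieces}. No piece has a cut in its interior. Each processor executes the pieces on one path, and hence at most $T$ of them. In the \emph{serial timing}, the instructions are executed in sequential order. The right task then always reaches its join second, so each processor executes one interval of the sequential order. We write $C$ for the number of cache misses, which is at least the number of pairs consisting of a processor and a block that it accesses.

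\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
The function $x\log(eA/x)$ increases on $(0,A]$, so $x_i\log(ek_i^2B/x_i)\le k_iB\log(ek_i)$. Suppose that $\sum k_i\le2C$ and that every $k_i\le K$. Then Lemma~\ref{lem:count} and $B\ge\log n$ give
\[
C=\Omega\left(\frac nB\cdot\frac{\log n}{\log (eK)}\right).
\]
First take the execution with no steals, cut into phases of $\floor{M/B}$ misses each. The supposition holds with $K=2M$.

Next take $\floor{S/T}$ evenly spaced cuts and the serial timing, with one phase for each processor. Then $\sum k_i\le C$. If the work is $T_1$, a processor executes at most $T\ceil{T_1T/S}$ instructions. So the supposition holds with $K=(n/S)\log^{O(1)}n$, and $\log K=O(\log(n/S))$ because $n/S\ge\log n$. The worse of the two executions proves the claim.
\end{proof}

Bounds of this shape are known for bulk-synchronous machines; see~\cite{BSS17} and its references. The next proof borrows from Brodal and Fagerberg~\cite{BF03} the idea of playing two block sizes against each other.

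\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
With block size 1 and cache size $n^{1/4}$, the sequential execution incurs $O(n)$ misses. Let $B=\floor{n^{1/4}}$ and $m=\ceil{B^{1+2\eta}}$, with $0<\eta<1$ to be chosen. Cut this execution greedily into phases that access at most $m$ distinct words. Every phase but the last incurs at least $m/2$ misses. Adding empty phases if necessary, we get $P$ phases, where $n/m\le P\le cn/m$ and the constant $c\ge2$ does not depend on $\eta$. An item that moves in a phase is read from its location at the start of the phase, so $x_i\le m$.

Now use block size $B$, cuts at the phase boundaries, and the serial timing. By (L2) the $x_i$ are unchanged. There are at most $PT\le n/B^{1+\eta}$ steals. A processor takes part in at most $T$ phases, so $\sum k_i\le TC$. If $\sum k_i>n/20$ we are done. Otherwise, since $B\le m$ and $x_i\le m$,
\[
x_i\log\frac{ek_i^2B}{x_i}\le2m\log(2+2k_i).
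\]
Let $\bar k$ be the mean of the $k_i$. By Lemma~\ref{lem:count} and concavity, $\frac n4\log n\le2cn\log(2+2\bar k)$. With $\eta=1/(8c)$, this gives $2+2\bar k\ge n^\eta\ge B^{4\eta}$. Therefore
\[
C\ge\frac{P\bar k}T=\Omega\left(\frac{n}{TB^{1-2\eta}}\right),
\]
which exceeds $n/B^{1-\eta}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iv)]
Take an input in which no item starts in its final position, and mark the last move of each item. The $n$ marked instructions write to at most $2n/B$ blocks. Let $w=\floor{B/(4T)}$, and place a cut after every $w$-th marked instruction. There are $O(nT^2/B)$ steals, and each piece has at most $w$ marked instructions.

Group the pieces into at most $T$ levels by the length of a longest path to them, and execute one level at a time. The pieces of a level are concurrent and are on different processors. Advance each of them to its next marked instruction, or to its end. If two are about to write to the same block, execute these two writes one after the other, and repeat. When this is no longer possible, at most $2n/B$ pieces of the level are unfinished; complete them in any order.

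At most $T\cdot(2n/B)\cdot w\le n/2$ marked instructions are left unpaired, so there are at least $n/4$ pairs. In each pair, the second write must fetch a block that a concurrent thread has just written.
\end{proof}

\noindent{\bf Comment.} The last proof uses only that the output is confined to $O(n/B)$ blocks fixed in advance. So, up to constants, it applies to any compact output whose addresses do not depend on the schedule.

\section{Conclusion}

RMS keeps the work, span and sequential cache complexity of SPMS while reducing the false sharing cost of a steal from $O(B)$ to $O(1)$, and its cache miss overhead from $O(M/B)$ to $O(M^\eps)$. Among race-free, cache-optimal algorithms for indivisible items its span is optimal, and so is its trade-off between steals and misses, in the range of Theorem~\ref{thm:lower}(ii) with $S\le n/B^{1+\eps}$.

One case is left open. Theorem~\ref{thm:lower}(iv) uses an adversarial scheduler, and Theorem~\ref{thm:rws}(b) gives up polylogarithmic span in its final copy. We do not know whether an algorithm with array output and polylogarithmic span in every execution can attain the time~\eqref{eq:time} under RWS when $n/p$ lies between $B^{1+\eps}$ and $B^2\log B$.

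\end{document}
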